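\documentclass[conference,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\pr}[1]{\mathbf{P}\{#1\}}

\begin{document}

\title{The optimal depth of Clifford encoders for good quantum error correcting codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to an additive constant, the depth needed to encode a good quantum code with two-qubit Clifford gates. For every rate $R>0$ and relative distance $\delta>0$ with $R<1-h(\delta)-\delta\log_2 3$, the minimum depth at length $n$ is $\log_\tau n+O(1)\approx 1.137\log_2 n$, where $\tau$ is the real root of $\tau^3=\tau^2+\tau+1$. If only $O(n)$ gates are allowed, the minimum depth is $\log_\tau n+\Theta(\log\log n)$. The circuits use no work qubits, and the lower bounds hold with any number of them.
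\end{abstract}

\section{Introduction}
A quantum error correcting code stores $k$ qubits in $n$ qubits, and its distance $d$ measures how many of them must be disturbed to damage the data undetectably. A family of codes is good if $k$ and $d$ are both linear in $n$. The usual benchmark is the quantum Gilbert--Varshamov (GV) bound: stabilizer codes of rate $R$ and relative distance $\delta$ exist whenever
\begin{equation}\label{eq:gv}
R<1-h(\delta)-\delta\log_2 3,
\end{equation}
where $h$ is the binary entropy \cite{CRSS97,Got97}.

We ask how fast such a code can be encoded when a two-qubit Clifford gate may act on any pair of qubits. A layer of gates at most doubles the support of an operator, so the depth is at least $\log_2 n-O(1)$. Brown and Fawzi \cite{BF13} reached \eqref{eq:gv} with random circuits of size $O(n\log^2 n)$ and depth $O(\log^3 n)$. They asked whether linear size and logarithmic depth are possible.

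The order of the depth is now known. Anand, Gorokhovsky, Hritz and Sun \cite{AGHS26} reach \eqref{eq:gv} with $O(n\log n)$ gates and depth $C\log n$, where $C$ depends on the gap in \eqref{eq:gv}. Wills, Lin, Zhang and Hsieh \cite{WLZH26} encode good codes with $O(n)$ CNOT gates in depth $O(\log n)$. Zhang \cite{Zha26} does so near the weaker GV bound for CSS codes, with a depth bound of $4m\log_2 n+O(1)$, where $m\ge3$ grows as the gap shrinks. Related constructions give shallow unitary designs \cite{CLLW16,DCM26} and shallow encoders for LDPC codes \cite{LDPC26}. In these works, optimal depth means optimal up to a constant factor. To our knowledge, the leading constant was not known, nor whether it depends on $R$ and $\delta$, nor whether saving gates costs depth.

\subsection{Results}
We settle these three questions. Let $\tau=1.839286\ldots$ be the tribonacci constant, the real root of $\tau^3=\tau^2+\tau+1$, and put
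\[
\Lambda(n,s)=\max\Big\{0,\ \log_2\frac{\log_2 n}{s}\Big\}.
\]
Fix $R,\delta>0$ satisfying \eqref{eq:gv}. Let $D(n,s)$ be the least depth of a Clifford circuit with at most $sn$ gates that encodes $\lceil Rn\rceil$ qubits in $n$ qubits with distance at least $\delta n$. Theorems \ref{thm:upper} and \ref{thm:lower} give constants $c,C,s_0>0$ such that, for all large $n$ and all $s\ge s_0$,
\begin{equation}\label{eq:main}
\log_\tau n+c\,\Lambda(n,s)-C\ \le\ D(n,s)\ \le\ \log_\tau n+C\,\Lambda(n,s)+C .
\end{equation}
This has three consequences.
\begin{itemize}
\item With no limit on the size, the optimal depth is $\log_\tau n+O(1)$. The leading constant is the same for all good codes in the range \eqref{eq:gv}, and it is strictly larger than the light cone predicts.
\item With $O(n)$ gates, the GV bound is reached in depth $\log_\tau n+O(\log\log n)$. The second term cannot be reduced in order.
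\item Depth $\log_\tau n+O(1)$ requires $\Omega(n\log n)$ gates.
\end{itemize}
The earlier Clifford encoders cannot be tuned to this depth. The ensembles of \cite{AGHS26} need depth at least $1.35\log_2 n$, and CNOT circuits such as those of \cite{WLZH26,Zha26} need at least $1.44\log_2 n$, for large $n$ (Section \ref{sec:lower}).

The constant $\tau$ has a simple origin. An entangling Clifford gate spreads only two of the three Pauli operators on a qubit. If the operator that does not spread is rotated cyclically, weights follow the tribonacci recurrence. For the upper bound, we apply this fixed gate on random matchings, an architecture taken from \cite{BF12,AGHS26}. We show that the relative losses caused by collisions have a bounded sum over all layers. We then raise the rate and distance in constant depth. That step combines known ideas: the recursion of Spielman \cite{Spi96} and its quantum form \cite{WLZH26}, expander-based distance amplification \cite{AEL95}, and Thommesen's random inner codes \cite{Tho83}. See \cite{DI14,MSTW26} for other routes to the GV bound in this spirit.

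For the lower bound, we show that no schedule of gates beats the cyclic one. The model for this argument is the matrix norm bound for one-way gossip \cite{EM89,KCV92}, which gives the golden ratio. Here the norm of a single layer is too large, so we construct a potential that satisfies a dissipation inequality in the sense of \cite{Wil72}.

\section{Preliminaries}
\subsection{Generalities}
A \emph{string} is an element $\nu\in\{I,X,Y,Z\}^n$, viewed as a Pauli operator up to phase. Its weight $w(\nu)$ is the number of entries other than $I$. We also write $\nu=(x,z)\in\FF_2^{2n}$ for its $X$ and $Z$ parts, and $|x|$ for the Hamming weight. A Clifford unitary $U$ acts on strings by conjugation, and we denote this linear bijection by $\nu\mapsto U(\nu)$. If $U$ is a uniformly random Clifford unitary and $\nu\ne0$, then $U(\nu)$ is a uniformly random nonzero string.

Put $g(\delta)=h(\delta)+\delta\log_2 3$. For $\delta\le3/4$, at most $2^{g(\delta)n}$ strings have weight at most $\delta n$. Note that \eqref{eq:gv} and $R>0$ force $\delta<3/4$.

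\subsection{Quantum error correcting codes}
An \emph{encoder} of an $[n,k]$ code is a Clifford unitary $U$ acting on $k$ data qubits and $n-k$ ancillas in the state $\ket0$. An input string is \emph{admissible} if it is $I$ or $Z$ on every ancilla. It is \emph{logical} if, in addition, it is nonzero on the data. The distance of the code is the minimum of $w(U(\nu))$ over logical $\nu$ \cite[Prop.~II.1]{BF13}. In particular, setting some data qubits to $\ket0$ does not decrease the distance.

\begin{lemma}\label{lem:count}
At most $2^{w+k}$ images of admissible strings are supported in a given set of $w$ qubits.
\end{lemma}
\begin{IEEEproof}
The images form a vector space in which $U(\{I,Z\}^n)$ has codimension $k$. The strings of this subspace commute with each other, and a space of commuting strings on $w$ qubits has dimension at most $w$.
\end{IEEEproof}

In the lower bounds we also allow \emph{work qubits}, which start and end in $\ket0$ and are not counted in $n$. If $X_i$ acts on data qubit $i$, then the restriction of $U(X_i)$ to the $n$ code qubits acts on the code as a logical $X$. It therefore has weight at least $d$.

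\subsection{Clifford circuits}
A \emph{layer} consists of two-qubit Clifford gates on disjoint pairs. The depth of a circuit is its number of layers, and its size is its number of two-qubit gates. One-qubit Clifford gates are not counted. A layer changes the weight of a string by a factor of at most $2$ in either direction. Up to one-qubit gates before and after it, every two-qubit Clifford gate is the identity, $\CZ$, $\mathrm{SWAP}$ or $\mathrm{SWAP}\cdot\CZ$ \cite{Cor13}. The gate $\CZ$ is symmetric and maps $XI\mapsto XZ$, $YI\mapsto YZ$ and $ZI\mapsto ZI$.

Let $F$ be a one-qubit Clifford gate with $X\mapsto Y\mapsto Z\mapsto X$, and let $G=(F\otimes F)\,\CZ$. This gate is symmetric and maps
\[
XI\mapsto YX,\qquad YI\mapsto ZX,\qquad ZI\mapsto XI .
\]
For a string with $n_X,n_Y,n_Z$ entries equal to $X,Y,Z$, define
\[
L(\nu)=n_X+(\tau-1)\,n_Y+\tau^{-1}n_Z,\qquad\text{so that}\qquad w(\nu)/2\le L(\nu)\le w(\nu).
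\]
Since $\tau(\tau-1)=1+\tau^{-1}$, each of the three rules multiplies $L$ by exactly $\tau$. Now apply $G$ to all pairs of a perfect matching. A \emph{collision} is a pair on which both entries of $\nu$ differ from $I$. If there are $c$ collisions, the image $\nu'$ satisfies
\begin{equation}\label{eq:step}
L(\nu')\ge\tau\,(L(\nu)-2c).
\end{equation}
The inverse gate maps $ZI\mapsto YZ$, $YI\mapsto XZ$ and $XI\mapsto ZI$. These are the same rules with $X$ and $Z$ exchanged. Hence \eqref{eq:step} also holds for the inverse layer, with $L$ replaced by $L'=n_Z+(\tau-1)n_Y+\tau^{-1}n_X$.

\begin{lemma}\label{lem:coll}
Fix a string of weight $w\le n/2$, with $n$ even. For a uniformly random perfect matching and any real $y>0$, the number $c$ of collisions satisfies $\pr{c\ge y}\le(ew^2/(ny))^y$.
\end{lemma}
\begin{IEEEproof}
We may assume $ew^2/(ny)\le1$. Let $j=\lceil y\rceil$. The support contains at most $(w^2/2)^j/j!$ sets of $j$ disjoint pairs. Each of them lies in the matching with probability at most $(n-w)^{-j}\le(2/n)^j$. So $\pr{c\ge j}\le(ew^2/(nj))^j\le(ew^2/(ny))^y$.
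\end{IEEEproof}

\subsection{Sparse graphs}
We use three standard facts.
\begin{enumerate}
\item[(F1)] For each $\Delta\ge7$ there is $\alpha>0$ such that, for all large even $n$, some $\Delta$-regular graph on $n$ vertices has the following property: every set $S$ of at most $\alpha n$ vertices has at least $(\Delta-3)|S|$ neighbors \cite[Thm.~4.16]{HLW06}. At least $2(\Delta-3)|S|-\Delta|S|$ vertices then have exactly one neighbor in $S$. So the adjacency matrix $\Gamma$ over $\FF_2$ satisfies $|\Gamma x|\ge(\Delta-6)|x|$ whenever $|x|\le\alpha n$.
\item[(F2)] For each $\varepsilon>0$ there are $\Delta',\alpha'>0$ such that, for all large $k$, some binary matrix $H$ has $k$ columns, at most $\varepsilon k$ rows, at most $\Delta'$ ones in each row and column, and no nonzero kernel vector of weight below $\alpha'k$ \cite{Gal63}.
\item[(F3)] For all $b$ and $N$ there is a $b$-regular bipartite multigraph with $N$ vertices on each side in which the number of edges between any left set $S$ and right set $S'$ satisfies $e(S,S')\le b|S||S'|/N+\sqrt b\,N$. Indeed, for a union of $b$ random perfect matchings, Hoeffding's inequality for sampling without replacement \cite{Hoe63} bounds the failure probability of each of the $4^N$ pairs by $e^{-2N}$.
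\end{enumerate}
By edge coloring, commuting gates on the edges of a graph of maximum degree $\Delta$ fit in $\Delta+1$ layers.

\section{Encoding in optimal depth}
\subsection{A random circuit with a fixed gate}
We first reach the optimal depth for some positive rate and relative distance.

\begin{theorem}[Good codes in depth $\log_\tau n+O(1)$]\label{thm:core}
There are absolute constants $\rho_0,\delta_0>0$ such that, for all large $n$, some $[n,k]$ code with $k\ge\rho_0n$ and distance at least $\delta_0n$ has an encoder of depth at most $\log_\tau n+O(1)$ without work qubits.
\end{theorem}
\begin{IEEEproof}
We may assume that $n$ is even, since otherwise one ancilla can be left idle. Put $K=2\cdot10^6$ and $\Delta=3K+7$, and take $\alpha$ and the graph from (F1). Set
\[
\beta=\min\{10^{-5},\,2^{-2\Delta-2}\alpha\},\qquad
k=\Big\lfloor n\min\Big\{\frac\beta5,\frac1{\Delta^2+1}\Big\}\Big\rfloor,\qquad
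T=\lceil\log_\tau n\rceil .
\]
Greedily choose $k$ vertices at pairwise distance at least $3$, and place the data on them. The encoder has three parts.
\begin{enumerate}
\item[(a)] Apply a Hadamard gate to every qubit and then $\CZ$ on every edge. Do this twice.
\item[(b)] Apply an independent uniformly random one-qubit Clifford gate to every qubit.
\item[(c)] Apply $T$ layers of the gate $G$, on independent uniformly random perfect matchings.
\end{enumerate}
The depth is at most $T+2\Delta+2$. For an input $\nu$, let $\nu_t$ be its image after (a), (b) and $t$ layers of (c). Write $w_t=w(\nu_t)$ and $L_t=L(\nu_t)$, and let $c_t$ be the number of collisions of $\nu_t$ in the next layer. We show that every nonzero admissible input reaches weight above $\beta n$, and then that none of them returns to low weight.

\emph{Step 1: if $\nu$ is admissible and $w_0\le\beta n$, then $w_0\ge K\,w(\nu)$.}
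Part (a) has depth at most $2\Delta+2$, so $w(\nu)\le\alpha n$. After the first Hadamard gates the string is $(x,z)$, with $z$ supported on the data. The rest of (a) maps it to $(y,\,x+\Gamma y)$, where $y=z+\Gamma x$. Both $|x|$ and $|y|$ are at most $\alpha n$.

Each vertex has at most one neighbor among the data, so $\Gamma x$ has at most $|x|$ ones on the data. Elsewhere it equals $y$. Hence $|y|\ge(\Delta-7)|x|\ge|x|$ and $|z|\le|y|+|x|\le2|y|$. It follows that $w(\nu)\le3|y|$, while $w_0\ge|\Gamma y|-|x|\ge(\Delta-7)|y|=3K|y|$.

\emph{Step 2: with probability $1-O(T/n)$, every nonzero admissible input has $w_t>\beta n$ for some $0\le t\le T$.}
Fix an input of weight $m\geq1$ and a time $t<T$, and condition on the gates applied so far. Suppose $m\le w_t\le\beta n$, and let
\[
\bar c=e\,w_t\sqrt{w_t/n}+6m\big(1+\ln(w_t/m)\big).
\]
Since $\ln(n/w_t)\ge1$, we have $\ln(n/m)\le(1+\ln(w_t/m))\ln(n/w_t)$. Lemma \ref{lem:coll} then gives
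\[
\pr{c_t\ge\bar c}\le(w_t/n)^{\bar c/2}\le(m/n)^{3m}.
\]
For $m\le\beta n$ there are at most $(3en/m)^m\le(n/m)^{2m}$ inputs of weight $m$. Also $\sum_{1\le m\le\beta n}(m/n)^m\le5/n$. So, except with probability $5T/n$, we have $c_t<\bar c$ for all inputs and times with $m\le w_t\le\beta n$. Assume this from now on. Using $1+\ln r\le2\sqrt r$, we can write \eqref{eq:step} for these inputs and times as
\begin{equation}\label{eq:loss}
L_{t+1}\ge\tau(1-\eta_t)L_t,\qquad
\eta_t=\frac{2c_t}{L_t}\le\frac{4c_t}{w_t}\le11\sqrt{\frac{w_t}{n}}+48\sqrt{\frac{m}{w_t}} .
\end{equation}

Suppose an admissible input of weight $m\ge1$ has $w_t\le\beta n$ for all $t\le T$. By Step 1, $L_0\ge Km/2$. Whenever $L_t\ge Km/2$, the bound \eqref{eq:loss} applies and gives $\eta_t\le11\sqrt\beta+48\sqrt{2/K}\le0.1$, so $L_{t+1}\ge1.6L_t$. By induction this holds for every $t<T$. Thus $L_t$ grows geometrically from at least $Km/2$ to at most $\beta n$, and both terms in \eqref{eq:loss} are bounded by geometric series. Since $(1-1.6^{-1/2})^{-1}<5$,
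\[
\sum_{t<T}\eta_t\le55\sqrt{2\beta}+240\sqrt{2/K}\le\frac12 .
\]
Therefore $L_T\ge\tau^TL_0/2\ge Kn/4>n$, which is impossible.

\emph{Step 3: no admissible input returns from weight above $\beta n$ to weight at most $\delta_1n$.}
Here $\delta_1\in(0,\beta)$ is chosen so that $g(\delta_1)\le\beta/40$. Fix an output string $\mu_T$ and undo the layers of (c) one at a time, obtaining $\mu_{T-1},\dots,\mu_0$. The matching that takes $\mu_t$ to $\mu_{t-1}$ is independent of $\mu_t$.

We claim that if $L'(\mu_t)\ge\beta n/2$, then $L'(\mu_{t-1})\ge\beta n/2$ except with probability $2^{-\beta n/20}$. Write $w=w(\mu_t)\ge\beta n/2$. If $w\ge2\beta n$, then $w(\mu_{t-1})\ge\beta n$ and the claim holds with certainty. Otherwise, by Lemma \ref{lem:coll}, there are fewer than $w/10$ collisions except with probability $(20e\beta)^{w/10}\le2^{-\beta n/20}$. In that case \eqref{eq:step} gives $L'(\mu_{t-1})\ge0.6\,\tau L'(\mu_t)\ge L'(\mu_t)$. This proves the claim.

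Hence the probability that some $\mu_t$ has weight above $\beta n$ while $w(\mu_0)<\beta n/2$ is at most $T2^{-\beta n/20}$. If instead $w(\mu_0)\ge\beta n/2$, undoing (b) gives a uniformly random string among the $3^{w(\mu_0)}$ strings with the same support. By Lemma \ref{lem:count}, it is the image under (a) of an admissible input with probability at most $2^k(2/3)^{\beta n/2}\le2^{-\beta n/20}$.

There are at most $2^{\beta n/40}$ strings $\mu_T$ of weight at most $\delta_1n$. So the statement of Step 3 fails with probability at most $(T+1)2^{-\beta n/40}$.

By Steps 2 and 3, with probability $1-O(T/n)$ every nonzero admissible input has output weight above $\delta_1n$.
\end{IEEEproof}

\subsection{Reaching the GV bound and removing gates}
The next proposition turns any good code into a longer code near the GV bound, at constant cost in depth. Iterating it also reduces the size, because the dense part of the circuit then acts on few qubits.

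\begin{proposition}\label{prop:boost}
Let $R,\delta>0$ satisfy \eqref{eq:gv}, let $\gamma=(1-R-g(\delta))/4$, and let $\rho',\delta'>0$. There is a constant $C_1$ such that the following holds for all large $n$. Suppose an encoder $U'$ defines a code of length $n'=\lfloor\gamma n\rfloor$, rate at least $\rho'$ and distance at least $\delta'n'$. Then adding at most $C_1$ layers to $U'$ gives an encoder of an $[n,\lceil Rn\rceil]$ code of distance at least $\delta n$. No work qubits are added.
\end{proposition}
\begin{IEEEproof}
Let $k=\lceil Rn\rceil$.

\emph{Step 1: a code with little redundancy.}
By (F2), take a sparse matrix $H$ with $k$ columns and $r\le\rho'n'/2$ rows. Prepare a register $B_1$ in $\ket0^{\otimes r}$ and a register $B_2$ in $\ket+^{\otimes r}$. For all $H_{ji}=1$, apply a CNOT from data qubit $i$ to qubit $j$ of $B_1$. Then, for all $H_{ji}=1$, apply a CNOT from qubit $j$ of $B_2$ to data qubit $i$. This takes $O(1)$ layers. Finally, encode $B_1B_2$ with $U'$, setting any unused data qubits of $U'$ to $\ket0$.

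Just before the CNOT gates, a logical input has the form $(x,z)\ne0$ on the data, $(0,u)$ on $B_1$ and $(v,0)$ on $B_2$. The CNOT gates map these parts to
\[
(x+H^{\mathsf T}v,\ z+H^{\mathsf T}u),\qquad(Hx,\ u),\qquad(v,\ Hz+HH^{\mathsf T}u).
\]
If the result is nonzero on $B_1B_2$, it is a logical input for $U'$, and the output weight is at least $\delta'n'$. Otherwise $u=v=0$ and $Hx=Hz=0$, so the weight on the data is at least $\alpha'k$. We obtain a $[k+n',k]$ code of distance at least $\delta_2n$, for a constant $\delta_2\in(0,1)$.

\emph{Step 2: amplification.}
Let $b$ be a large constant, $N=\lfloor n/b\rfloor$ and $\bar n=Nb$. Leave $n-\bar n$ ancillas idle, and identify the other qubits with the edges of the graph in (F3). Each vertex then defines a block of $b$ qubits. Spread the $k+n'$ outputs of Step 1 evenly over the left blocks, and fill the remaining places with ancillas. For large $b$ and $n$, each left block receives at most $(R+2\gamma)b$ of these outputs. Apply independent uniformly random Clifford unitaries to the left blocks, and then to the right blocks. The number of layers this takes depends only on $b$.

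Consider a string that enters the left blocks and comes from a logical input. Let $S$ be the set of left blocks on which it is nonzero, and put $\sigma=|S|/N$. Step 1 gives $\sigma\ge\delta_2$. For a given $S$ there are at most $2^{(1+R+2\gamma)b|S|}$ such strings. The left unitaries map each one to a uniformly random element of a set of $(4^b-1)^{|S|}\ge2^{-N}4^{b|S|}$ strings.

Let $S'$ be the set of right blocks on which this image is nonzero, and put $\sigma'=|S'|/N$. A given $S'$ occurs with probability at most $2^N4^{e(S,S')-b|S|}$. By (F3), the expected number of strings with given sets $S,S'$ is at most
\begin{equation}\label{eq:enum}
2^{N+2\sqrt bN}\,2^{\sigma\xi\bar n},\qquad\text{where }\ \xi=2\sigma'-(1-R-2\gamma).
\end{equation}
If $\xi\le-\gamma$, the exponent $\sigma\xi\bar n$ is at most $-\delta_2\gamma\bar n$.

If $\xi>-\gamma$, then $\sigma\xi\le\xi+\gamma$. In this case we also use the right unitaries. They give output weight at most $\delta n$ with probability at most $2^N2^{g(\delta)n}4^{-\sigma'\bar n}$. Multiplying this by \eqref{eq:enum}, and using $g(\delta)n\le g(\delta)\bar n+b$ and
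\[
\xi+\gamma+g(\delta)-2\sigma'=-\gamma,
\]
we obtain at most $2^{2N+2\sqrt bN+b-\gamma\bar n}$.

Now sum over the $4^N$ pairs $(S,S')$. The expected number of logical inputs, ignoring the idle qubits, whose output weight is at most $\delta n$ is at most
\[
2^{\,b+N(4+2\sqrt b-\delta_2\gamma b)}.
\]
The constants $\delta_2$ and $\gamma$ do not depend on $b$. So for a large enough fixed $b$, this bound tends to $0$ as $n\to\infty$.
\end{IEEEproof}

\begin{theorem}[Optimal encoders at the GV bound]\label{thm:upper}
Let $R,\delta>0$ satisfy \eqref{eq:gv}. There are constants $C,s_0$ such that, for all large $n$ and all $s\ge s_0$, some $[n,\lceil Rn\rceil]$ code of distance at least $\delta n$ has an encoder without work qubits, of size at most $sn$ and depth at most $\log_\tau n+C\Lambda(n,s)+C$.
\end{theorem}
\begin{IEEEproof}
Use Proposition \ref{prop:boost} with $\rho'=\min\{R,\rho_0\}$ and $\delta'=\min\{\delta,\delta_0\}$, and let $s_0=4C_1+1$. Put $J=\lceil\Lambda(n,s)\rceil+1$, $n_0=n$ and $n_{i+1}=\lfloor\gamma n_i\rfloor$. Since $J=O(\log\log n)$, the length $n_J$ tends to infinity with $n$, uniformly in $s$. Start from the encoder of Theorem \ref{thm:core} at length $n_J$ and apply the proposition $J$ times.

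The depth is at most $\log_\tau n+O(1)+C_1J$. The initial encoder has at most $\frac12n_J(\log_\tau n+O(1))\le2^{-J}n\log_2n\le sn/2$ gates. The added layers contain at most $C_1\sum_in_i\le2C_1n\le sn/2$ gates.
\end{IEEEproof}

The gate $G$ contains a single $\CZ$, and all other parts of the circuit have total depth $O(1+\Lambda)$. So Theorem \ref{thm:upper} also holds for the gate set of Hadamard, phase and CNOT gates, with depth and size counted in CNOT gates.

\section{A matching lower bound}\label{sec:lower}
\subsection{Growth of Pauli strings}
Consider a Clifford circuit on any number of qubits. Moving all SWAP gates to the end only relabels qubits. So we may assume that each layer consists of disjoint $\CZ$ gates, with one-qubit gates before and after them.

Represent a string as a product of one-qubit Pauli operators, with repetitions allowed. Record at each qubit the triple $(a,b,c)$ of the numbers of factors $X,Y,Z$, and conjugate each factor separately, without simplifying the product. A one-qubit gate permutes a triple. A $\CZ$ gate acts on two triples by
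\begin{equation}\label{eq:cz}
(a,b,c),\ (a',b',c')\ \longmapsto\ (a,\,b,\,c+a'+b'),\ (a',\,b',\,c'+a+b).
\end{equation}
Layer $t$ thus acts on the vector of all triples by a nonnegative real matrix $M_t$. If a vector $f$ represents $\nu$, then $M_t\cdots M_1f$ represents the image of $\nu$. The weight of that image on any set of qubits is at most the sum of the entries of $M_t\cdots M_1f$ on that set.

\begin{proposition}\label{prop:norm}
There are absolute constants $p>2$ and $C_2$ such that, for $q\in\{2,p\}$, the product of the matrices of any $t$ layers has $\ell_q\to\ell_q$ norm at most $C_2\tau^t$.
\end{proposition}
\begin{IEEEproof}
Let $\lambda=1/\tau$, so that $\lambda+\lambda^2+\lambda^3=1$. Write $(a,b,c)=(\lambda y_1,\lambda^2y_2,\lambda^3y_3)$ and define the quadratic form
\[
Q(a,b,c)=\sum_{i=1}^3(\lambda^{i-1}-\lambda^3)\,y_i^2-\lambda^3W(y_1-y_2,\ y_2-y_3),
\qquad W(z,z')=\tfrac74z^2+\tfrac9{10}zz'+\tfrac35z'^2 .
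\]
In the variables $a,b,c$, its matrix is
\[
Q=\begin{pmatrix}
\tau^2-\frac{11}{4\tau}&\frac{13}{10}&\frac{9\tau}{20}\\[2pt]
\frac{13}{10}&\tau^3-\frac{49\tau}{20}&\frac{3\tau^2}{20}\\[2pt]
\frac{9\tau}{20}&\frac{3\tau^2}{20}&\tau^4-\frac{8\tau^3}{5}
\end{pmatrix}
\approx\begin{pmatrix}1.88783&1.30000&0.82768\\1.30000&1.71601&0.50745\\0.82768&0.50745&1.48891\end{pmatrix}.
\]
Let $\Phi(a,b,c)$ be the maximum of $Q$ over the six orderings of $a,b,c$. All entries of $Q$ are positive, so on nonnegative triples $\Phi$ is within constant factors of $a^2+b^2+c^2$. We will find $p>2$ and constants $\kappa_q>0$ such that, for $q\in\{2,p\}$ and all $a,b,c,v\ge0$,
\begin{equation}\label{eq:diss}
\tau^{-q}\,\Phi(a,b,c+v)^{q/2}+\kappa_q(a+b)^q\le\Phi(a,b,c)^{q/2}+\kappa_qv^q .
\end{equation}
This suffices. Apply \eqref{eq:diss} to the two qubits in \eqref{eq:cz}, with $v=a'+b'$ and $v=a+b$ respectively, and add the two inequalities. The terms with $\kappa_q$ cancel. Since $\Phi$ is symmetric, one-qubit gates do not change it. So a layer multiplies the sum of $\Phi^{q/2}$ over all qubits by at most $\tau^q$. This proves the norm bound on nonnegative vectors, which is enough for nonnegative matrices.

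To prove \eqref{eq:diss}, put $y_0=c+v$ and
\[
u_1=(y_0,a,b),\qquad u_2=(a,y_0,b),\qquad u_3=(a,b,y_0).
\]
Every ordering of $(a,b,c+v)$ has one of these forms, possibly after exchanging $a$ and $b$. So it is enough to show that, for $j=1,2,3$, the function
\[
E_{j,q}=Q(a,b,c)^{q/2}-\big(\lambda^2Q(u_j)\big)^{q/2}+\kappa_q\big(v^q-(a+b)^q\big)
\]
is nonnegative for $a,b,c,v\ge0$. We take $\kappa_2=1$.

\emph{The case $q=2$, $j=1$.}
We have $\lambda^2Q(u_1)=Q(\lambda y_0,\lambda^2y_1,\lambda^3y_2)$, $v=y_0-\lambda^3y_3$ and $a+b=\lambda y_1+\lambda^2y_2$. Expanding and using $\lambda+\lambda^2+\lambda^3=1$ gives
\[
v^2-(a+b)^2=\lambda^3\big[(y_0-y_3)^2+(y_1-y_2)^2\big]+(1-\lambda^3)y_0^2-(1-\lambda)y_1^2-(\lambda-\lambda^2)y_2^2-(\lambda^2-\lambda^3)y_3^2 .
\]
In $E_{1,2}$, the last four terms cancel against the sums over $i$ in the two copies of $Q$. With $z_i=y_{i-1}-y_i$, what remains is
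\[
E_{1,2}=\lambda^3\big[(z_1+z_2+z_3)^2+z_2^2+W(z_1,z_2)-W(z_2,z_3)\big]
=\frac{\lambda^3}{20}\,z^{\mathsf T}\begin{pmatrix}55&29&20\\29&17&11\\20&11&8\end{pmatrix}z .
\]
The leading principal minors of this matrix are $55$, $94$ and $57$, so it is positive definite. Thus $E_{1,2}$ is a positive semidefinite form in $(a,b,c,v)$. Its kernel is the line $y_0=y_1=y_2=y_3$, which is spanned by $\omega=(\lambda,\lambda^2,\lambda^3,\lambda+\lambda^2)$.

\emph{The case $q=2$, $j=2,3$.}
Let
\[
P=\lambda^2Q\approx\begin{pmatrix}0.55804&0.38428&0.24466\\0.38428&0.50725&0.15000\\0.24466&0.15000&0.44012\end{pmatrix}.
\]
Substitute $v=y_0-c$ and complete the square in $y_0$. This gives
\[
E_{j,2}=(1-P_{jj})\Big(y_0-\frac{P_{1j}a+P_{23}b+c}{1-P_{jj}}\Big)^2+S_j(a,b,c),
\]
where
\begin{align*}
S_2&=Q(a,b,c)+c^2-(a+b)^2-P_{11}a^2-2P_{13}ab-P_{33}b^2-\frac{(P_{12}a+P_{23}b+c)^2}{1-P_{22}},\\
S_3&=Q(a,b,c)+c^2-(a+b)^2-P_{11}a^2-2P_{12}ab-P_{22}b^2-\frac{(P_{13}a+P_{23}b+c)^2}{1-P_{33}}.
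\end{align*}
To within $0.001$ in each entry, the matrices of these forms are
\[
S_2\approx\begin{pmatrix}0.030&-0.062&0.048\\-0.062&0.230&0.203\\0.048&0.203&0.459\end{pmatrix},\qquad
S_3\approx\begin{pmatrix}0.223&-0.150&0.391\\-0.150&0.169&0.240\\0.391&0.240&0.703\end{pmatrix}.
\]
Both upper left $2\times2$ blocks are positive definite, because $0.029\cdot0.229>0.063^2$ and $0.222\cdot0.168>0.151^2$. All remaining entries are positive. So $S_j>0$ on nonzero nonnegative triples. If $a=b=c=0$ and $v>0$, the square term is positive. Hence $E_{2,2}$ and $E_{3,2}$ are strictly positive on the nonnegative orthant, except at the origin.

\emph{The case of $q$ slightly above $2$.}
At the point $\omega$ we have $Q(a,b,c)=\lambda^2Q(u_1)=:Q_*$ and $v=a+b=:v_*$. Set $\kappa_q=(Q_*/v_*^2)^{q/2-1}$. Then $E_{1,q}(\omega)=0$, and by the chain rule
\[
\nabla E_{1,q}(\omega)=\tfrac q2\,Q_*^{q/2-1}\,\nabla E_{1,2}(\omega)=0 .
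\]
By homogeneity we may restrict to the simplex of nonnegative points with the same coordinate sum as $\omega$. On this simplex, $\omega$ is an interior point and is the only zero of $E_{1,2}$. The Hessian of $E_{1,2}$ along the simplex is positive definite.

Near $\omega$, the function $E_{1,q}$ is smooth jointly in $q$ and the point. So there is a ball around $\omega$ in the simplex on which $E_{1,q}$ is convex for all $q$ close to $2$. Its value and gradient vanish at $\omega$, so it is nonnegative on this ball. Outside the ball, $E_{1,2}$ is bounded below by a positive constant. The same is true of $E_{2,2}$ and $E_{3,2}$ on the whole simplex. By uniform continuity, these three functions stay positive there for all $q$ close to $2$. Any $p>2$ close enough to $2$ therefore satisfies \eqref{eq:diss}.
\end{IEEEproof}

\subsection{Depth and size}
The case $q=2$ of Proposition \ref{prop:norm} bounds the depth. The case $q=p$ shows that fast growth cannot be concentrated on a few qubits, and this gives the cost of saving gates.

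\begin{theorem}[Depth of Clifford encoders]\label{thm:lower}
Every Clifford encoder of an $[n,k]$ code of distance $d$, with $k\ge1$ and any number of work qubits, has depth
\[
D\ge\log_\tau\big(d\sqrt{k/n}\big)-O(1).
\]
Moreover, there is an absolute constant $c>0$ with the following property. If $k\ge Rn$, $d\ge\delta n$, and the size is at most $sn$ with $s\ge1$, then for large $n$
\[
D\ge\log_\tau n+c\,\Lambda(n,s)-O_{R,\delta}(1).
\]
\end{theorem}
\begin{IEEEproof}
Let $f_0$ have the triple $(1,0,0)$ on each data qubit and zeros elsewhere, and let $f_t=M_t\cdots M_1f_0$. The vector $f_0$ is the sum of the vectors representing the $k$ logical inputs $X_i$. Each of these inputs has output weight at least $d$ on the $n$ code qubits. By linearity, the $3n$ entries of $f_D$ on those qubits sum to at least $kd$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
kd\le\sqrt{3n}\,\|f_D\|_2 .
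\end{equation}
Proposition \ref{prop:norm} gives $\|f_D\|_2\le C_2\tau^D\sqrt k$, which proves the first claim.

For the second claim, put $r=(\log_2n)/s$. We may assume $r\ge1$, since otherwise $\Lambda=0$. By the first claim, $D\ge\log_2n$ for large $n$. Let $\ell=\lceil\sqrt r\rceil\le D$. The circuit contains at least $D/(2\ell)$ disjoint windows of $\ell$ consecutive layers. One of them, say layers $t+1,\dots,t+\ell$, has at most $2sn\ell/D$ two-qubit gates. These gates touch a set $A$ of qubits with
\[
|A|\le4sn\ell/D\le8n/\sqrt r .
\]
Write $f_t=f'+f''$, where $f'$ is supported on $A$ and $f''$ on its complement. The window only permutes the entries of $f''$. Applying Proposition \ref{prop:norm} before and after the window gives
\[
\|M_D\cdots M_{t+1}f''\|_2\le C_2^2\,\tau^{D-\ell}\sqrt k .
\]
For $f'$, put $\theta=1/2-1/p>0$. H\"older's inequality and the case $q=p$ give
\[
\|f'\|_2\le(3|A|)^\theta\|f_t\|_p\le C_2\,\tau^t\sqrt k\,(3|A|/k)^\theta .
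\]
Applying the case $q=2$ to the remaining layers and adding the two contributions, we find
\[
\|f_D\|_2\le C_2^2\,\tau^D\sqrt k\,\Big(\tau^{-\sqrt r}+\big(24/(R\sqrt r)\big)^\theta\Big)=O_R\big(\tau^D\sqrt k\;r^{-\theta/2}\big).
\]
With \eqref{eq:cs}, this yields $\tau^D=\Omega_{R,\delta}(n\,r^{\theta/2})$. Taking logarithms finishes the proof.
\end{IEEEproof}

Theorems \ref{thm:upper} and \ref{thm:lower} together prove \eqref{eq:main}.

We can now justify the comparison made in the introduction. In a CNOT circuit, the numbers of $X$ factors evolve by blocks $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, whose norm is the golden ratio $\varphi$. The argument leading to \eqref{eq:cs} then gives depth at least $\log_\varphi n-O(1)\approx1.440\log_2n$ for a good code. This is the gossip bound of \cite{EM89,KCV92}.

In the ensembles of \cite{AGHS26}, each gate is preceded by random one-qubit gates that make every entry other than $I$ uniform on $\{X,Y,Z\}$. A gate with one such input has two such outputs with probability at most $2/3$. So each layer multiplies the expected weight by at most $5/3$. By Markov's inequality, linear distance with constant probability needs depth at least $\log_{5/3}n-O(1)\approx1.357\log_2n$.

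\section{Conclusion}
Throughout the GV region, the optimal Clifford encoding depth is $\log_\tau n+O(1)$, and a restriction to linear size adds $\Theta(\log\log n)$. These results are asymptotic. The additive constants in our construction are very large, and we give no efficient decoder.

Two questions remain. The first is the exact coefficient of $\log\log n$ for circuits of linear size. The second concerns arbitrary two-qubit gates, to which our lower bound does not apply. For those gates, the optimal depth lies between $\log_2n-O(1)$ and $\log_\tau n+O(1)$. Can non-Clifford gates encode a good code faster than Clifford gates?

\end{document}
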